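\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand\qfor{\quad\text{for }}
\begin{document}

\title[A fast escaping Fatou component from a Gaussian integral]{A simply connected fast escaping Fatou component from a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sixsmith proved that a transcendental entire function can have a fast escaping Fatou component even though all its Fatou components are simply connected. We give a short, self-contained proof. Our function is the convolution of an explicit step function with a Gaussian, and the proof rests on a single estimate.
\end{abstract}
\maketitle

\section{Introduction}
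Let $f$ be a transcendental entire function, with iterates $f^n$. The \emph{Fatou set} $F(f)$ is the largest open set on which these iterates form a normal family, and its components are the \emph{Fatou components} of $f$. We refer to \cite{B93} for background.

Write $M(r)=\max_{|z|=r}|f(z)|$, let $M^n$ be the $n$th iterate of $M$, and fix any $R>0$ such that $M(r)>r$ for $r\geq R$. The \emph{fast escaping set} of Bergweiler and Hinkkanen \cite{BH} is, in the formulation of Rippon and Stallard \cite{RS12},
\[
A(f)=\{z : \text{for some } \ell\in\N,\ |f^{n+\ell}(z)|\geq M^n(R) \text{ for all } n\in\N\}.
\]
A Fatou component is \emph{fast escaping} if it is a subset of $A(f)$.

Every multiply connected Fatou component has this property \cite{RS05}. The first simply connected example is due to Bergweiler \cite{B11}, whose function has multiply connected Fatou components as well. Sixsmith \cite[Theorem 1]{S} showed that these can be avoided.

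\begin{theo}[Sixsmith]\label{T1}
There exists a transcendental entire function $f$ such that every Fatou component of $f$ is simply connected, and at least one is fast escaping.
\end{theo}

The proof in \cite{S} uses an infinite product whose zeros are tuned recursively, a theorem from \cite{BRS} on large annuli in multiply connected Fatou components, and a criterion for fast escape developed for the purpose.

Later examples of simply connected fast escaping components come from approximation theory; see \cite[Section 6.5]{BR} for a survey. Mart\'i-Pete, Rempe and Waterman \cite[Section 3]{MRW} obtain components of prescribed shape by applying Runge's theorem inductively and passing to a limit. Evdoridou, Gl\"ucksam and Pardo-Sim\'on \cite[Section 2]{EGP} obtain unbounded components by using H\"ormander's solution of the $\bar\partial$-equation, with a specially constructed subharmonic weight. Their functions have an unbounded attracting basin, and so, by a theorem of Baker \cite{Ba}, they also give a proof of Theorem~\ref{T1}.

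We prove Theorem~\ref{T1} by writing down one function, (\ref{thefun}) below. No approximation theorem is needed, and there are no parameters to adjust. Nor do we rely on any theorem from complex dynamics. Beyond the basic properties of holomorphic functions, we use only Montel's theorem for bounded families and Harnack's inequality.

\section{The formula for the function}\label{Sdef}
We begin with the idea. As in \cite{S}, we look for a sequence of discs along the real axis, each mapped into the next. Following a method which goes back to Eremenko and Lyubich \cite{EL}, we arrange for $f$ to be almost constant on each disc. We also make $f$ small on a half-strip, which rules out multiply connected components.

To do this we convolve a step function with a Gaussian, the device used by Weierstrass \cite{W} to prove his approximation theorem. At distance $d$ from the nearest jump, the error carries a factor $e^{-d^2/2}$. Steps of length comparable to $x$ can therefore have height comparable to $e^x$, and so the discs can escape at an iterated exponential rate. The convolution has finite order, and this rate then suffices for fast escape.

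Here is the definition. Set
\[
a_0=20, \qquad a_{n+1}=e^{a_n/2}, \qfor n\geq 0,
\]
and note that $a_{n+1}\geq 3a_n$. Define
\[
s(t)=
\begin{cases}
0, &\text{for } t<10,\\
a_{n+1}, &\text{for } a_n/2\leq t<a_{n+1}/2,\ n\geq 0.
\end{cases}
\]
Then
\begin{equation}\label{sprops}
0\leq s(t)\leq e^t \ \text{ for } t\in\R, \qquad\text{and}\qquad s(t)=a_{n+1} \ \text{ for } |t-a_n|<a_n/2.
\end{equation}
For the rest of the paper,
\begin{equation}\label{thefun}
f(z)=\frac{1}{\sqrt\pi}\int_{-\infty}^{\infty}s(t)\,e^{-(t-z)^2}\,dt.
\end{equation}
For $|z|\leq r$, the integrand has modulus at most $\exp(r^2+(2r+1)|t|-t^2)$. Hence the integral converges locally uniformly, and $f$ is entire.

In Section~\ref{Sest} we estimate $f$. In Section~\ref{Ssc} we deduce that its Fatou components are simply connected, and in Section~\ref{Sfast} that the component containing $20$ is fast escaping.

\medskip
\noindent\emph{Remark.} Sixsmith observes that his function has order zero and only bounded Fatou components. These properties are not part of Theorem~\ref{T1}, and we do not claim them for $f$, which has order at most two and an unbounded invariant Fatou component.

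\section{Estimating the function}\label{Sest}
All that we need to know about $f$ comes from the following inequality.

\begin{lemma}\label{Lest}
Suppose that $z=x+iy$, that $d\geq 0$, and that $s(x+u)=s(x)$ whenever $-d<u<d$. Then
\begin{equation}\label{est}
|f(z)-s(x)|<\exp\left(2+x+y^2-d^2/2\right).
\end{equation}
\end{lemma}

\begin{proof}
The identity $\int_{\R}e^{-(t-z)^2}dt=\sqrt\pi$ holds for real $z$, and hence for all $z\in\C$ by the identity theorem. Substituting $t=x+u$, we obtain
\[
f(z)-s(x)=\frac1{\sqrt\pi}\int_{|u|\geq d}\bigl(s(x+u)-s(x)\bigr)\,e^{-(u-iy)^2}\,du.
\]
Here $|e^{-(u-iy)^2}|=e^{y^2-u^2}$ and, by (\ref{sprops}), $|s(x+u)-s(x)|\leq e^{x+|u|}$. Since $|u|\leq 1+u^2/4$, we also have
\[
|u|-u^2\leq 1-d^2/2-u^2/4, \qfor |u|\geq d.
\]
Therefore
\[
|f(z)-s(x)|\leq e^{1+x+y^2-d^2/2}\,\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-u^2/4}\,du=2e^{1+x+y^2-d^2/2},
\]
and (\ref{est}) follows because $2<e$.
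\end{proof}

We apply this with three values of $d$. Let $\D$ be the open unit disc, and put
\[
S=\{x+iy : x<1,\ |y|<1\}, \qquad B_n=\{z:|z-a_n|<1\}, \qfor n\geq0.
\]

\begin{lemma}\label{Lmap}
The function $f$ is transcendental, and satisfies
\begin{align}
&f(S)\subset\D\subset S, \label{strip}\\
&f(B_n)\subset B_{n+1}, \qfor n\geq 0, \label{discs}\\
&M(r)\leq \exp(2r^2), \qfor r\geq 3. \label{growth}
\end{align}
\end{lemma}

\begin{proof}
If $z\in S$, then $s(x)=0$ and we can take $d=9$. The exponent in (\ref{est}) is less than $4-81/2<0$, which gives (\ref{strip}).

If $z\in B_n$, then, by (\ref{sprops}), $s(x)=a_{n+1}$ and we can take $d=a_n/2-1\geq 9$. Since $x<2d+3$, the exponent is less than $6+2d-d^2/2<0$, which gives (\ref{discs}).

We can always take $d=0$. For $|z|=r\geq3$, this gives
\[
|f(z)|\leq e^r+e^{2+r+r^2}\leq e^{3+r+r^2}\leq e^{2r^2}.
\]

Finally, $f$ is not constant, by (\ref{discs}), but is bounded on the unbounded set $S$. So $f$ is not a polynomial.
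\end{proof}

\section{Every Fatou component is simply connected}\label{Ssc}
Since $f$ is bounded on the negative real axis, the next lemma is a special case of a result of Baker \cite{Ba}. The inclusions (\ref{strip}) allow a short direct proof, using the same classical ideas.

\begin{lemma}\label{Lsc}
Each Fatou component $U$ of $f$ is simply connected.
\end{lemma}

We use the following observation, both here and in Section~\ref{Sfast}.
\begin{itemize}
\item[$(*)$] If $U$ is a Fatou component and $f^m(U)$ meets $S$ for some $m\geq0$, then the iterates of $f$ are uniformly bounded on each compact subset of $U$.
\end{itemize}
Indeed, by (\ref{strip}), some point of $U$ has a bounded orbit. So no subsequence of $(f^n)$ tends to infinity on $U$, and $(*)$ follows by normality.

\begin{proof}[Proof of Lemma~\ref{Lsc}]
Let $\gamma\subset U$ be a Jordan curve, with interior $G$. It suffices to show that $G\subset F(f)$, since the connected set $G\cup\gamma$ then lies in $U$.

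Suppose first that none of the sets $f^n(G)$ meets $S$. As $\D\subset S$, the functions $1/f^n$ are holomorphic and bounded by $1$ on $G$. Hence $G\subset F(f)$, by Montel's theorem.

Suppose instead that $f^m(G)$ meets $S$, for some $m$. Since $f^m(G)$ is bounded, while $S$ is connected and unbounded, $S$ meets $\partial f^m(G)$. By the open mapping theorem, $\partial f^m(G)\subset f^m(\gamma)\subset f^m(U)$. So, by $(*)$, the iterates of $f$ are uniformly bounded on $\gamma$, and hence on $G$ by the maximum principle. Again $G\subset F(f)$, by Montel's theorem.
\end{proof}

\section{There is a fast escaping Fatou component}\label{Sfast}
By (\ref{discs}), $f^n\to\infty$ uniformly on $B_0$. Hence $B_0$ lies in a Fatou component, $V$ say.

\begin{lemma}\label{Lfast}
We have $V\subset A(f)$.
\end{lemma}

The proof combines two familiar devices. One is a distortion estimate for the iterates in an escaping component (compare \cite[Lemma 7]{B93} and \cite[Theorem 1.2]{RS12}). The other is to absorb the difference between two exponential growth rates by passing to a small power (compare \cite{RS14}).

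\begin{proof}
The orbit of $a_0\in V$ is unbounded. So, by $(*)$, none of the sets $f^n(V)$ meets $\D$, and the functions $\log|f^n|$ are harmonic and nonnegative on $V$.

Fix $z\in V$. By Harnack's inequality, there is $c\in(0,1/2)$ such that $h(z)\geq 2c\,h(a_0)$ for every nonnegative harmonic function $h$ on $V$. By (\ref{discs}), we have $|f^n(a_0)|>a_n-1>a_n^{1/2}$. Hence
\begin{equation}\label{lower}
|f^n(z)|\geq a_n^c, \qfor n\geq 0.
\end{equation}
Since $2c<1$ and $a_n\to\infty$, it follows from (\ref{growth}) that we can choose $\ell\in\N$ such that $a_\ell^c\geq R$ and
\begin{equation}\label{upper}
M(a_n^c)\leq\exp(2a_n^{2c})\leq\exp(ca_n/2)=a_{n+1}^c, \qfor n\geq\ell.
\end{equation}
As $M$ is increasing, (\ref{upper}) and (\ref{lower}) give
\[
M^n(R)\leq M^n(a_\ell^c)\leq a_{n+\ell}^c\leq|f^{n+\ell}(z)|, \qfor n\in\N.
\]
Thus $z\in A(f)$.
\end{proof}

Lemmas~\ref{Lmap}, \ref{Lsc} and \ref{Lfast} together prove Theorem~\ref{T1}.

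\end{document}
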